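\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}

\title[Asymptotically rigid groups via Outer space]{Finiteness properties of asymptotically rigid mapping class groups of graphs via Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

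\begin{abstract}
We give a short proof of a theorem of Hill, Kwak, Udall and West: the graph and doubled handlebody Houghton groups with $r$ ends are of type $F_{r-1}$ but not of type $FP_r$, and their analogs with a Cantor set of ends are of type $F_\infty$. The connectivity of the descending links is deduced from the contractibility of Outer space by three applications of one nerve lemma. The argument covers every rigid structure, including those on Cantor graphs for which the question was left open.
\end{abstract}

\maketitle

\section{Introduction}

The proper homotopy equivalences of a locally finite, infinite graph $\G$, taken up to proper homotopy, form a group $\Map(\G)$, which Algom-Kfir and Bestvina \cite{AB} proposed as an infinite-type counterpart of $\Out(F_n)$. If $\G$ is assembled from a finite core and infinitely many copies of one finite piece, then the classes that eventually carry pieces identically to pieces form a countable subgroup, the \textbf{asymptotically rigid} mapping class group. There is a parallel group for the doubled handlebody of $\G$. When $\G$ has finitely many ends, these are the \emph{graph} and \emph{doubled handlebody Houghton groups} of Hill, Kwak, Udall and West \cite{HKUW}.

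Brown \cite{Bro} showed that the classical Houghton group on $r$ rays is of type $F_{r-1}$ and not $FP_r$. The same pattern has since been found for braids \cite{GLU}, surfaces \cite{ABKL} and handlebodies \cite{DZ}, while many Cantor manifolds give groups of type $F_\infty$ \cite{ABFPW}. Write $B_{d,r}(g,h)$ for the graph group and $\BB_{d,r}(g,h)$ for the doubled handlebody group, where the core has rank $g$ and $r$ boundary points, and each piece has rank $h$ and branches $d$ ways. We prove the following.

\begin{THM}\label{thm:main}
Let $g\geq0$ and $h,r,d\geq1$, and let $G$ be $B_{d,r}(g,h)$ or $\BB_{d,r}(g,h)$.
\begin{enumerate}
\item If $d=1$, so that there are $r$ ends, then $G$ is of type $F_{r-1}$ but not of type $FP_r$.
\item If $d\geq2$, so that the ends form a Cantor set, then $G$ is of type $F_\infty$.
\end{enumerate}
\end{THM}

Part (1), and part (2) for $(g,h)=(0,1)$, make up \cite[Theorem 1.1]{HKUW}, where the Cantor doubled handlebodies are quoted from \cite{ABFPW}. The finiteness properties of $B_{d,r}(g,h)$ for $d\geq 2$ and general $(g,h)$ are left open in \cite[Section 7]{HKUW}.

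As in all of these papers, we apply Brown's criterion, and the difficulty is to show that the descending links are highly connected. In \cite{HKUW} the links are compared with a complex of pieces in a $3$-manifold, and this with a complex of injectively tethered handles. A bad simplex argument then leads to the complex of all tethered handles, whose connectivity is imported from \cite{ABFPW}. A commensurability argument is needed for general $(g,h)$, and the Cantor case relies on further connectivity theorems from \cite{ABFPW}. We use none of these steps. Our inputs are Brown's criterion, the contractibility of Outer space and, for the manifold groups only, Laudenbach's theorem.

The idea is to compare a descending link with the poset of ways of cutting edges so as to leave a connected graph of rank at most $m$. This poset is $(m-1)$-connected, whatever the rank of the original graph, so it stays $(m-1)$-connected when pieces are removed. On the other hand, a piece adapted to a fixed cut uses $h$ of the cut edges and $d$ of the boundary points, and such pieces can be removed simultaneously exactly when they use different ones. They therefore form a complex much like a chessboard complex. A nerve lemma combines these two observations.

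Several ingredients are borrowed. The poset on which $G$ acts comes from \cite{Bro,Ste,GLU,ABFPW}. Our cut systems are an algebraic form of Hatcher's sphere systems with connected complement, and Proposition~\ref{prop:cuts} is a variant of his connectivity theorem \cite[Proposition 3.1]{Hat}. We prove it by projecting to the spine of Outer space with posets of subgraphs as fibers, a method used by Br\"uck and Gupta \cite{BG}. Lemma~\ref{lem:disjoint} is of the kind Brown used for Houghton's groups. The closest precedent we know for Theorem~\ref{thm:links} is due to Hatcher and Vogtmann \cite{HV}, who obtain the connectivity of a related complex from Outer space by way of their Degree Theorem. What we believe to be new is the comparison with cuts of bounded rank in Section~\ref{ssec:compare}, which makes both tethered handle complexes and the Degree Theorem unnecessary.

\subsection*{Open questions}
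Our connectivity range is quadratic, whereas the range in \cite{HKUW} is linear. This does not affect Theorem~\ref{thm:main}, but one may ask for the best range the method gives. One may also ask whether it applies to surfaces, where the arcs attaching different pieces can obstruct one another.

\subsection*{Outline of paper}
Section~\ref{sec:groups} defines the groups and translates them into the language of free groupoids. Section~\ref{sec:poset} sets up Brown's criterion and identifies the descending links. Section~\ref{sec:links} proves that the links are highly connected, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Asymptotically rigid groups of graphs and doubled handlebodies}\label{sec:groups}

\subsection{Rigid structures on graphs}
Fix $g\geq0$ and $h,r,d\geq1$. The \emph{core} is a star with $r$ arms and with $g$ loops at its center. A \emph{piece} is a copy of a star with $d+1$ arms and with $h$ numbered, oriented loops at its center. The tip of one arm is its \emph{inner point}. The other tips are its \emph{outer points}, numbered $1,\dots,d$. Build $\G$ by attaching a piece, by its inner point, to each tip of the core, then a piece to each outer point of these, and so on.

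A \emph{suited subgraph} $Z$ is a connected union of the core and a finite number $|Z|$ of pieces. Writing $\partial Z$ for its frontier, we have
\begin{equation}\label{eq:count}
\rk Z=g+h|Z|,\qquad \#\partial Z=r+(d-1)|Z|.
\end{equation}
The part of $\G$ beyond a point of $\partial Z$ is the \emph{branch} at that point. Any two branches are canonically identified. A map $f\colon\G\to\G$ \emph{carries $Z$ rigidly to $Z'$} if it restricts to a homotopy equivalence $Z\to Z'$ and to a bijection $\partial Z\to\partial Z'$, and maps the branch at each $\ell\in\partial Z$ canonically onto the branch at $f(\ell)$.

\begin{DEF}
The group $B_{d,r}(g,h)\leq\Map(\G)$ consists of the classes of maps that carry some suited subgraph rigidly to another.
\end{DEF}

\begin{RMK}
In \cite{HKUW} the core and the pieces may have other shapes, and each piece has a marking by a model piece. The markings, together with a homotopy equivalence of cores, give a proper homotopy equivalence to our $\G$ that identifies the two groups. The group $B_{1,r}(g,h)$ is written $B(g,h,r)$ there.
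\end{RMK}

\subsection{Doubled handlebodies}
Let $M_{n,s}$ be the connected sum of $n$ copies of $S^1\times S^2$ with $s$ open balls removed. The doubled handlebody $M$ of $\G$ is built in the same way as $\G$, from a core $M_{g,r}$ and copies of $M_{h,d+1}$, glued along parametrized boundary spheres. Embed $\G$ in $M$ piece by piece, in the same way in every piece, so that the inclusion is an isomorphism on $\pi_1$. Each loop of $\G$ has a \emph{dual sphere}, which lies in the same piece or in the core, and crosses $\G$ only once, in that loop. We take the dual spheres to be disjoint.

Suited submanifolds correspond to suited subgraphs, and we denote them by the same letters. The group $\BB_{d,r}(g,h)$ consists of the isotopy classes of orientation-preserving diffeomorphisms of $M$ that take some suited submanifold to another and are canonical on its branches. As in \cite{HKUW}, isotopies are unrestricted. In dimension three, using homeomorphisms gives the same group.

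\begin{THM}[Laudenbach \cite{Lau}; {\cite[Proposition 1 and its proof]{HV}}]\label{thm:laudenbach}
Let $s\geq1$, and let $L$ consist of one point on each boundary sphere of $M_{n,s}$. Every automorphism of the groupoid $\pi_1(M_{n,s},L)$ that fixes the objects is induced by a diffeomorphism fixing the boundary pointwise. Such a diffeomorphism induces the identity only if it is isotopic, relative to the boundary, to a product of twists about the boundary spheres and about a fixed system of $n$ spheres with connected complement.
\end{THM}

We also use three standard properties of sphere twists (see \cite{BBP} and \cite{Lan}). They commute and have order at most two. The product of all boundary twists of $M_{0,s}$ is trivial. Finally, the twist about a sphere $S$ changes a spin structure by the class in $H^1(\,\cdot\,;\Z/2)$ dual to $S$.

\subsection{Fundamental groupoids}
All our groupoids are connected and free of finite type. That is, they have the form $\Pi=\pi_1(\Delta,L)$ for a finite connected graph $\Delta$ and a finite nonempty set $L\subset\Delta$ of objects. A \emph{basis} is a set of morphisms that freely generates $\Pi$, and the \emph{rank} of $\Pi$ is the rank of $\Delta$. A basis has $\rk\Pi+\#L-1$ elements. Two such groupoids with the same rank and the same number of objects are isomorphic. We write $\Pi=H*\gen S$ if $H$ is a subgroupoid and a basis of $H$, together with $S$, is a basis of $\Pi$.

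From now on $G$ denotes either $B_{d,r}(g,h)$ or $\BB_{d,r}(g,h)$. For suited $Z$ put $\Pi_Z=\pi_1(Z,\partial Z)$, where $\partial Z$ is the finite frontier in $\G$. This groupoid is the same for the subgraph and the submanifold. Let $G(Z,Z')\subset G$ be the set of classes with a representative that carries $Z$ rigidly to $Z'$. These sets form a groupoid. If $f\in G(Z,Z')$ and $W\supset Z$ is suited, then $f\in G(W,fW)$ for a suited $fW\supset Z'$.

\begin{LEM}\label{lem:groupoid}
\leavevmode
\begin{enumerate}
\item[(a)] Given $Z$, a class $f\in G(Z,Z')$ determines $Z'$, the bijection between the pieces outside $Z$ and those outside $Z'$, and an isomorphism $f_*\colon\Pi_Z\to\Pi_{Z'}$.
\item[(b)] Every isomorphism $\Pi_Z\to\Pi_{Z'}$ arises in this way.
\item[(c)] The kernel $T(Z)$ of $G(Z,Z)\to\Aut(\Pi_Z)$ is trivial in the graph case. In the manifold case it is the $\Z/2$-vector space with basis the twists about the dual spheres in $Z$.
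\end{enumerate}
\end{LEM}

\begin{proof}
(a) Each piece contains a loop that is not freely homotopic into any other piece. Hence two homotopic maps that are rigid outside $Z$ agree outside $Z$. The track of a homotopy between them at $\ell\in\partial Z$ is then a loop that centralizes the fundamental group of the branch at $f(\ell)$. This is a nonabelian subgroup of a free group, so the track is trivial. Thus the two maps agree on $\Pi_Z$.

For graphs, (b) and (c) hold because graphs are aspherical. For manifolds, suppose that $\Pi_Z\cong\Pi_{Z'}$. Then $Z$ and $Z'$ are copies of the same $M_{n,s}$, and every bijection of their boundary spheres is realized by a diffeomorphism that respects the parametrizations. So (b) follows from Theorem~\ref{thm:laudenbach}. By the same theorem, $T(Z)$ is generated by twists about dual spheres and boundary spheres. The dual twists are independent, by their action on spin structures. Cutting a piece along its dual spheres shows that its inner twist is the product of its outer twists. Repeating this pushes a boundary twist of $Z$ out to infinity, by isotopies whose supports form a locally finite family. Hence boundary twists are trivial in $G$.
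\end{proof}

\section{Brown's criterion and the Stein--Farley poset}\label{sec:poset}

\subsection{Brown's criterion and Outer space}
A \emph{complex} is a regular CW complex whose closed cells are simplices. Posets are identified with their order complexes. Every space is $k$-connected for $k\leq-2$, and $(-1)$-connected means nonempty.

\begin{THM}[{\cite[Corollary 3.3]{Bro}}]\label{thm:brown}
Let a group act on a contractible complex with cell stabilizers of type $F_\infty$. Let $X_0\subset X_1\subset\cdots$ be an exhaustion by invariant subcomplexes, each with finitely many orbits of cells.
\begin{enumerate}
\item[(a)] If the connectivity of the pair $(X_{j+1},X_j)$ tends to infinity, the group is of type $F_\infty$.
\item[(b)] Suppose that for all large $j$, the complex $X_{j+1}$ is obtained from $X_j$, up to homotopy, by attaching a nonempty set of $r$-cells. Then the group is of type $F_{r-1}$ but not of type $FP_r$.
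\end{enumerate}
\end{THM}

Let $\Pi$ have rank $n$ and object set $L$, with $n\geq1$ or $\#L\geq3$. A \emph{marked graph} for $\Pi$ is a finite connected graph $\Delta$ whose valence one vertices, the \emph{leaves}, are identified with $L$, and whose other vertices have valence at least three, together with an identification $\pi_1(\Delta,L)=\Pi$. The \emph{spine} $K(\Pi)$ is the poset of isomorphism classes of marked graphs, where $\Delta\leq\Delta'$ if $\Delta$ is obtained from $\Delta'$ by collapsing a forest that contains no leaf.

\begin{THM}[\cite{CV,Hat}; {\cite[Section 3]{HV}}]\label{thm:spine}
The spine $K(\Pi)$ is contractible. The group $\Aut(\Pi)$ acts on it with finite stabilizers and finitely many orbits of simplices.
\end{THM}

For $n\geq1$ this is the spine of the space called $A_{n,\#L}$ in \cite{HV}. For $n=0$ it is contractible because the star is its least element.

\subsection{A contractible poset}
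Consider pairs $(Z,f)$ with $Z$ suited and $f\in G$. Declare $(Z,f)$ and $(Z',f')$ equivalent if $f'^{-1}f\in G(Z,Z')$, and let $\XX$ be the set of classes $[Z,f]$. Put $[Z,f]\leq[W,f]$ whenever $Z\subset W$.

If $u=f'^{-1}f\in G(Z,Z')$, then $[W,f]=[uW,f']$ for all $W\supset Z$. So for \emph{any} representative $(Z,f)$ of $x$, the elements above $x$ are the $[W,f]$ with $W\supset Z$. They are distinct by Lemma~\ref{lem:groupoid}(a). Thus $\XX$ is a poset. The group $G$ acts on it by $f'[Z,f]=[Z,f'f]$ and preserves the \emph{height} $|Z|$, which is well defined by \eqref{eq:count}. Let $\XX_j$ be the subposet of elements of height at most $j$.

\begin{LEM}\label{lem:poset}
The poset $\XX$ is contractible, each $\XX_j$ has finitely many orbits of simplices, and all simplex stabilizers are of type $F_\infty$.
\end{LEM}

\begin{proof}
For $W$ large we have $f\in G(W,fW)$, so $[Z,f]\leq[W,f]=[fW,1]$. Any two elements of the form $[W,1]$ have an upper bound. Hence $\XX$ is directed, and so contractible.

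By Lemma~\ref{lem:groupoid}(b), $G$ is transitive on the elements of each height. Only finitely many elements of $\XX_j$ lie above a given one. So $\XX_j$ has finitely many orbits of chains, and the stabilizer of a chain has finite index in the stabilizer of its least element. The latter is conjugate to some $G(Z,Z)$. This group is finite if $\rk Z=0$. Otherwise it acts on $K(\Pi_Z)$ with finite stabilizers and finite quotient, so it is of type $F_\infty$ by Theorem~\ref{thm:brown}(a).
\end{proof}

\subsection{The splitting complex}
The complex $\XX_{j+1}$ is obtained from $\XX_j$ by coning off the \emph{descending link} $\XX_{<x}$ of each $x$ of height $j+1$. We now describe these links algebraically.

\begin{DEF}
A \emph{block} in $\Pi$ is a tuple $(a_1,\dots,a_h,t_2,\dots,t_d)$ of morphisms such that, for some distinct objects $\ell_1,\dots,\ell_d$, each $a_i$ is a loop at $\ell_1$ and each $t_i$ goes from $\ell_1$ to $\ell_i$. We call $\ell_1$ the \emph{root} of the block.

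A \emph{splitting} $\tau$ of $\Pi$ consists of a nonempty set of blocks with pairwise disjoint sets of objects and a connected subgroupoid $U$, such that
\[
\Pi=U*\gen{A_\tau\cup T_\tau}.
\]
Here $A_\tau$ lists the loops $a_i$ of all the blocks, $T_\tau$ lists their morphisms $t_i$, and the objects of $U$ are those of $\Pi$ other than the targets of $T_\tau$.

The \emph{splitting complex} $D(\Pi)$ has a $p$-simplex for each splitting with $p+1$ blocks. Faces are obtained by absorbing blocks into $U$.
\end{DEF}

Following \cite{HW}, we call a dimension-preserving map of complexes $\widetilde D\to D$ a \emph{complete join} if it is onto and, for each simplex $\tau$ of $D$, the simplices over $\tau$ correspond bijectively, through their vertices, to the choices of one vertex over each vertex of $\tau$.

\begin{PROP}\label{prop:link}
If $x=[Z,1]$ and $|Z|\geq r$, then $\XX_{<x}$ is homotopy equivalent to a complete join over $D(\Pi_Z)$.
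\end{PROP}

\begin{proof}
Each $y<x$ has the form $[Z',f]$ with $Z'\subsetneq W$ and $f\in G(W,Z)$. Call a piece of $W$ \emph{terminal} if its outer points all lie in $\partial W$. Let $y^*=[W^*,f]$, where $W^*$ is obtained from $W$ by removing the terminal pieces that are not in $Z'$. The map $y\mapsto y^*$ is well defined, order-preserving and idempotent, and $y\leq y^*<x$. So $\XX_{<x}$ deformation retracts to its image \cite[1.3]{Qui}. The image consists of those $y$ for which
\[
W=Z'\cup Y_0\cup\dots\cup Y_p
\]
with each piece $Y_i$ attached to $Z'$. The elements of $\XX_{<x}$ above such a $y$ correspond to the proper subsets of $\{Y_0,\dots,Y_p\}$. With its order reversed, the image is therefore the face poset of a complex $\widetilde D$ in which $y$ is a $p$-simplex.

The pair $(Z',W)$ gives a \emph{standard splitting} of $\Pi_W$. The block of $Y_i$ consists of its loops, based at its first outer point, and the arcs from that point to its other outer points. The subgroupoid $U$ is $\Pi_{Z'}$, with the inner point of each $Y_i$ slid to its first outer point. A map that is rigid outside $Z'$ carries standard splittings to standard splittings, and acts on $U$ as it does on $\Pi_{Z'}$. So applying $f_*$ gives a splitting of $\Pi_Z$ that depends only on $y$. This defines a map $\widetilde D\to D(\Pi_Z)$.

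\emph{The map is onto.} Take a splitting $\tau$ with $p+1$ blocks. By \eqref{eq:count}, $(p+1)d\leq\#\partial Z\leq d|Z|$, so there is a suited $Z'$ with $|Z'|=|Z|-p-1$. The subgroupoid $U$ of $\tau$ has the same rank and number of objects as $\Pi_{Z'}$. Choose an isomorphism $\Pi_{Z'}\to U$, and form $W$ by attaching pieces at the points sent to roots. The isomorphism extends to an isomorphism $\Pi_W\to\Pi_Z$ that takes the standard splitting to $\tau$. Now apply Lemma~\ref{lem:groupoid}(b).

\emph{The fibers.} Suppose that $[Z',f]$ and $[Z'',f']$ give the same splitting. Then $(f'^{-1}f)_*$ takes one standard splitting to the other. Realize its restriction to $U\cong\Pi_{Z'}$ by some $u\in G(Z',Z'')$. Then $u_*=(f'^{-1}f)_*$ on all of $\Pi_W$, since the two maps agree on $U$ and on the blocks. Hence
\[
[Z'',f']=[Z',f'u]=[Z',ft]\quad\text{with } t=f^{-1}f'u\in T(W).
\]
Since $T(W)\cap G(Z',Z')=T(Z')$, the simplices over this splitting are parametrized by $T(W)/T(Z')$. In the same way, the vertices over its $i$th vertex are parametrized by $T(W)/T(W_i)$, where $W_i$ is $W$ without $Y_i$. The map $T(W)/T(Z')\to\prod_iT(W)/T(W_i)$ is bijective by Lemma~\ref{lem:groupoid}(c).
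\end{proof}

\section{Connectivity of the splitting complex}\label{sec:links}

\subsection{A nerve lemma}
The following is a form of the nerve theorem; compare \cite{Qui,Bjo}. Suppose we are given a relation between the simplices of two complexes $X$ and $X'$, and that it passes to faces on both sides. The \emph{fiber} $R(\alpha)$ of a simplex $\alpha$ of either complex is the subcomplex of the other formed by the simplices related to $\alpha$.

\begin{LEM}\label{lem:nerve}
Suppose that $X$ is $k$-connected, that $R(\alpha)$ is $(k-\dim\alpha)$-connected for each simplex $\alpha$ of $X$, and that $R(\beta)$ is $(k-1-\dim\beta)$-connected for each simplex $\beta$ of $X'$. Then $X'$ is $k$-connected.
\end{LEM}

\begin{proof}
Let $R=\bigcup_\alpha\alpha\times R(\alpha)\subset X\times X'$. It lies in $\bigcup_\alpha\alpha\times\mathrm{Cone}\,R(\alpha)$, which deformation retracts to $X$. The larger space is built from $R$, in order of increasing $\dim\alpha$, by attaching the contractible complex $\alpha\times\mathrm{Cone}\,R(\alpha)$ along the join $\partial\alpha*R(\alpha)$. This join is $k$-connected. So the projection $R\to X$ is a $(k+1)$-connected map, and $R$ is $k$-connected. By the same argument $R\to X'$ is a $k$-connected map, so it is onto on $\pi_i$ for $i\leq k$.
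\end{proof}

\subsection{Disjointness complexes}
Let $L$ and $N$ be disjoint finite sets. A \emph{disjointness complex} on $(L,N)$ is a simplicial complex with the following properties. Each vertex has a \emph{support}, consisting of $d$ elements of $L$ and $h$ elements of $N$. Every possible support occurs, perhaps infinitely often. A set of vertices spans a simplex exactly when their supports are pairwise disjoint.

\begin{LEM}\label{lem:disjoint}
Let $j\geq1$. If $\#L\geq j+(d-1)j^2$ and $\#N\geq hj^2$, then every disjointness complex $X'$ on $(L,N)$ is $(j-2)$-connected.
\end{LEM}

\begin{proof}
We use induction on $j$. For $j=1$ the complex is nonempty. For $j\geq2$, fix $\ell\in L$, and let $X$ be the full simplex on the vertices whose support contains $\ell$. No two of these are adjacent in $X'$. Relate $\alpha\subset X$ to $\beta\subset X'$ if $\beta$ lies in the star of every vertex of $\alpha$. We check Lemma~\ref{lem:nerve} with $k=j-2$.

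If $\alpha$ is a vertex, then $R(\alpha)$ is a star, so it is contractible. If $\alpha$ has between $2$ and $j$ vertices, then $R(\alpha)$ is a disjointness complex on the elements that $\alpha$ does not use. At most $1+(d-1)j$ elements of $L$ and $hj$ elements of $N$ are used, so $R(\alpha)$ is $(j-3)$-connected by induction. Larger $\alpha$ impose no condition.

Each $R(\beta)$ is a full simplex or is empty, so we need only show that it is nonempty when $\beta$ has at most $j-1$ vertices. If a vertex of $\beta$ uses $\ell$, that vertex lies in $R(\beta)$. If not, then $\beta$ leaves at least $d$ elements of $L$ and $h$ elements of $N$ unused, so some support containing $\ell$ avoids $\beta$.
\end{proof}

\subsection{Cut systems}
Suppose that $\Pi=H*\gen S$, where $H$ is connected and contains every object. The \emph{class} of $e\in S$ is the set $HeH\cup He^{-1}H$. The classes are disjoint from each other and from $H$, and each contains morphisms between any two objects. Replacing each $e\in S$ by any member of its class gives another such decomposition with the same classes.

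\begin{DEF}
The pair $\sigma=(H,\EE)$, where $\EE$ is the set of classes, is a \emph{cut system} of $\Pi$. Its \emph{rank} is $\rk H=\rk\Pi-\#\EE$. Given $S_0\subset S$, the decomposition $\Pi=(H*\gen{S_0})*\gen{S\setminus S_0}$ gives a cut system $\sigma'$ that depends only on $\sigma$ and the classes of $S_0$. We say that $\sigma'$ is obtained by \emph{absorbing} these classes, and write $\sigma\leq\sigma'$. Let $P_m(\Pi)$ be the poset of cut systems of rank at most $m$.
\end{DEF}

We first treat the analogous poset for a single graph. This is a standard fact about matroids.

\begin{LEM}\label{lem:matroid}
Let $\Delta$ be a finite connected graph and let $m\geq0$. The poset $Q_m(\Delta)$ of connected subgraphs that contain every vertex and have rank at most $m$ is $(m-1)$-connected.
\end{LEM}

\begin{proof}
Let $I(\Delta)$ be the simplicial complex of edge sets whose removal leaves $\Delta$ connected. We show that it is $(\rk\Delta-2)$-connected by induction on the number of edges. There is nothing to prove if there are no edges, so pick an edge $e$. If $e$ is a loop, $I(\Delta)$ is a cone. If $e$ separates, $I(\Delta)=I(\Delta/e)$. Otherwise $I(\Delta)$ is obtained from $I(\Delta/e)$ by coning off $I(\Delta-e)$. In each case the claim follows.

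Now $Q_i(\Delta)$ is obtained from $Q_{i-1}(\Delta)$ by coning off a copy of $I(\Delta')$ for each $\Delta'\in Q_i(\Delta)$ of rank $i$. For $i>m$ these copies are $(m-1)$-connected. Since $Q_i(\Delta)$ has a greatest element for large $i$, the lemma follows.
\end{proof}

\begin{PROP}\label{prop:cuts}
For every $\Pi$ and every $m\geq0$, the poset $P_m(\Pi)$ is $(m-1)$-connected.
\end{PROP}

\begin{proof}
If $\rk\Pi\leq m$, then $(\Pi,\emptyset)$ is a greatest element. So assume that $\rk\Pi>m$.

Let $\Delta\in K(\Pi)$, and let $S$ be a set of edges with $\Delta-S$ connected. This defines a cut system with $H=\pi_1(\Delta-S,L)$. It has one class for each $e\in S$, consisting of the reduced paths between leaves that cross $e$ once and cross no other edge of $S$. We say that $\Delta$ \emph{carries} this cut system.

We claim that, for a given $\Delta$, the cut system determines $S$. For an edge $e$ and $\gamma\in\Pi$, let $c_e(\gamma)$ be the number of times the reduced path $\gamma$ crosses $e$. If $e\in S$, this is the least number of factors from the class of $e$ needed to write $\gamma$ as a product of elements of $H$ and of the classes. So the cut system determines the set of functions $\{c_e: e\in S\}$. Lift $e\in S$ to the universal cover of $\Delta$, in which every direction leads to a leaf. Choose leaves $u,u'$ in two different directions beyond one end of the lift, and leaves $v,v'$ likewise beyond the other end. Then
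\[
c_{e'}(uv)+c_{e'}(u'v')-c_{e'}(uu')-c_{e'}(vv')
\]
equals $2$ if $e'=e$ and $0$ for every other edge $e'$, where $uv$ denotes the image of the geodesic from $u$ to $v$. So $c_e$ determines $e$, which proves the claim.

Relate a chain in $K(\Pi)$ to a chain in $P_m(\Pi)$ if each graph in the first carries each cut system in the second. If $\Delta$ carries $\sigma$, then every $\Delta'\geq\Delta$ carries every $\sigma'\geq\sigma$. So the fiber of a chain depends only on its least element. By the claim, the fiber of $\Delta$ is isomorphic to $Q_m(\Delta)$, which is $(m-1)$-connected.

Now fix $\sigma=(H,\EE)\in P_m(\Pi)$, with class representatives $e_1,\dots,e_q$. Here $q\geq1$. Form $\widehat H=H*\gen{u_1,v_1,\dots,u_q,v_q}$ by adding $2q$ new objects, where $u_i$ goes from the source of $e_i$ to a new object, and $v_i$ goes from another new object to the target of $e_i$. If $\Delta$ carries $\sigma$, cut each edge of the corresponding set $S$ at its midpoint. The reduced path $e_i$ falls into two halves, and naming them $u_i$ and $v_i$ turns the cut graph into a marked graph for $\widehat H$. Conversely, gluing the new leaves in pairs and setting $e_i=u_iv_i$ turns a marked graph for $\widehat H$ into a marked graph for $\Pi$ that carries $\sigma$. These operations are mutually inverse. They preserve the order, because by the claim a collapse between two graphs carrying $\sigma$ collapses no edge of $S$. So the fiber of $\sigma$ is isomorphic to $K(\widehat H)$, which is contractible.

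Since $K(\Pi)$ is contractible, Lemma~\ref{lem:nerve} applies with $k=m-1$.
\end{proof}

\subsection{Comparing splittings with cut systems}\label{ssec:compare}
Let $\tau$ be a splitting of $\Pi$ with subgroupoid $U$. A cut system $\rho$ of $U$, given by $U=H'*\gen{S'}$, extends to a cut system $\tau\rho$ of $\Pi$, given by
\[
\Pi=\bigl(H'*\gen{T_\tau}\bigr)*\gen{S'\cup A_\tau}.
\]
We call the cut systems of this form \emph{compatible} with $\tau$. They are also compatible with the faces of $\tau$.

Each morphism in $T_\tau$ merely attaches one new object. Hence $\tau\rho$ has the same rank as $\rho$, and we recover $\rho$ from $\tau\rho$ by discarding the classes of $A_\tau$ and restricting to the objects of $U$. Furthermore:
\begin{enumerate}
\item[$(*)$] If $\sigma=\tau\rho$ and $\sigma'\geq\sigma$, then $\sigma'$ is compatible with $\tau$ if and only if no class of $A_\tau$ is absorbed. In that case $\sigma'=\tau\rho'$ with $\rho'\geq\rho$.
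\end{enumerate}
Indeed, absorbing classes of $S'$ commutes with extension, while the subgroupoid of a compatible cut system never meets $A_\tau$.

\begin{LEM}\label{lem:fibers}
Let $\Pi$ have object set $L$.
\begin{enumerate}
\item[(a)] The cut systems in $P_m(\Pi)$ compatible with $\tau$ form a poset isomorphic to $P_m(U)$.
\item[(b)] Let $\sigma_0<\dots<\sigma_q$ be a chain of cut systems, with $\sigma_i=(H_i,\EE_i)$. The splittings compatible with every $\sigma_i$ form a disjointness complex on $(L,N)$, where $\#N=\#\EE_q$.
\end{enumerate}
\end{LEM}

\begin{proof}
Part (a) follows from the discussion above.

For (b), call a block \emph{adapted} if its $t_i$ lie in $H_0$ and its loops lie in $h$ distinct classes of $\EE_0$. Its support consists of its $d$ objects and these $h$ classes. Every support occurs, since $H_0$ is connected. The blocks of a splitting compatible with $\sigma_0$ are adapted and have disjoint supports.

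Conversely, take adapted blocks with disjoint supports. Let $A$ be their loops and $T$ their other entries, and let $L'$ be $L$ without the targets of $T$. Let $H'$ be the full subgroupoid of $H_0$ on $L'$, so that $H_0=H'*\gen T$. Represent the classes not used by $A$ by a set $S'$ of morphisms between objects of $L'$. Then $A\cup S'$ represents each class once, so
\[
\Pi=H_0*\gen{A\cup S'}=\bigl(H'*\gen{S'}\bigr)*\gen{A\cup T}.
\]
Thus $U=H'*\gen{S'}$ completes the blocks to a splitting compatible with $\sigma_0$. It is the only such completion, because in any of them $U$ is generated by the restrictions to $L'$ of $H_0$ and of the unused classes.

So the splittings compatible with $\sigma_0$ form a disjointness complex on $(L,\EE_0)$. By $(*)$, such a splitting is compatible with the whole chain exactly when it uses only classes that are not absorbed in $\sigma_q$. Take $N$ to be the set of those classes.
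\end{proof}

\begin{THM}\label{thm:links}
Let $\Pi$ have rank $n$ and $s$ objects, and let $\widetilde D\to D(\Pi)$ be a complete join.
\begin{enumerate}
\item[(a)] If $j\geq1$, $s\geq j+(d-1)j^2$ and $n\geq hj^2+j-1$, then $\widetilde D$ is $(j-2)$-connected.
\item[(b)] If $d=1$ and $n\geq2hs$, then $\widetilde D$ has dimension $s-1$ and $\widetilde H_{s-1}(\widetilde D)\neq0$.
\end{enumerate}
\end{THM}

\begin{proof}
The preimage in $\widetilde D$ of a disjointness complex in $D(\Pi)$ is a disjointness complex on the same sets, each vertex taking the support of its image.

(a) Relate a chain in $P_{j-1}(\Pi)$ to a simplex of $\widetilde D$ if every member of the chain is compatible with the underlying splitting. By Proposition~\ref{prop:cuts} and Lemma~\ref{lem:fibers}(a), both $P_{j-1}(\Pi)$ and the fiber of each simplex of $\widetilde D$ are $(j-2)$-connected. By Lemma~\ref{lem:fibers}(b), the fiber of a chain is a disjointness complex with $\#L=s$ and $\#N\geq n-(j-1)\geq hj^2$. It is $(j-2)$-connected by Lemma~\ref{lem:disjoint}. Now apply Lemma~\ref{lem:nerve}.

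(b) A splitting has at most $s$ blocks, so $\dim\widetilde D\leq s-1$. A cut system of rank zero gives a disjointness complex in $\widetilde D$ with $\#N=n$. Choose two of its vertices for each object, using pairwise disjoint subsets of $N$. They span a join of $s$ copies of $S^0$. This is a nonzero cycle of top dimension.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We apply Theorem~\ref{thm:brown} to the action of $G$ on $\XX$, filtered by height. Lemma~\ref{lem:poset} gives contractibility, cocompactness of each $\XX_i$, and stabilizers of type $F_\infty$. It remains to examine the descending link of an element of large height $i$. After translating by $G$, this element is $[Z,1]$ with $|Z|=i$. By Proposition~\ref{prop:link} and \eqref{eq:count}, its descending link is homotopy equivalent to a complete join $\widetilde D$ over $D(\Pi)$, where $\Pi$ has
\[
\text{rank } n=g+hi\qquad\text{and}\qquad s=r+(d-1)i\ \text{ objects}.
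\]

\subsection{Finitely many ends}
Suppose that $d=1$, so that $s=r$. For large $i$, both parts of Theorem~\ref{thm:links} apply, the first with $j=r$. Hence $\widetilde D$ is $(r-2)$-connected, has dimension $r-1$, and is not contractible. It is therefore homotopy equivalent to a nonempty wedge of $(r-1)$-spheres. So, up to homotopy, $\XX_i$ is obtained from $\XX_{i-1}$ by attaching a nonempty set of $r$-cells. By Theorem~\ref{thm:brown}(b), $G$ is of type $F_{r-1}$ but not of type $FP_r$.

\subsection{Cantor graphs}
Suppose that $d\geq2$. Then both $n$ and $s$ tend to infinity with $i$. By Theorem~\ref{thm:links}(a), so does the connectivity of $\widetilde D$, and hence that of the pair $(\XX_i,\XX_{i-1})$. By Theorem~\ref{thm:brown}(a), $G$ is of type $F_\infty$. This completes the proof. \qed

\end{document}
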